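# Quasi-polylogarithmic dimension dependence of the restricted Gaussian oracle for semi-smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For potentials with an $\alpha$-Hölder gradient, the restricted Gaussian oracle (RGO) of Fan, Yuan and Chen costs the proximal sampler a factor $d^{\alpha/(1+\alpha)}$ in the dimension. For every $0<\alpha<1$ we replace this factor by $(\log (d/\zeta))^{O((\log\log d)^2)}$, where $\zeta$ is the total variation error. At constant accuracy we obtain $\exp(O((\log\log d)^2))$ and prove a matching lower bound. In particular, no RGO for this class has polylogarithmic dimension dependence.

## 1 Introduction

The proximal sampler [LST] reduces sampling from $\nu\propto e^{-f}$ on $\mathbb R^d$ to repeated calls to the RGO, which draws from
$$\pi_{y,\eta}(x)\propto\exp\big(-f(x)-|x-y|^2/(2\eta)\big).$$
The number of calls scales as $1/\eta$, so one wants a large step size and few queries per call. We consider semi-smooth potentials, not necessarily convex:
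$$|\nabla f(x)-\nabla f(x')|\le L_\alpha|x-x'|^\alpha,\qquad 0<\alpha<1.\tag{1}$$
Put $\mathsf L=L_\alpha^{2/(1+\alpha)}$. Fan, Yuan and Chen [FYC] implement the RGO with $O(1)$ queries when $\eta\mathsf L\le\tilde O(d^{-\alpha/(1+\alpha)})$. They ask whether the dimension dependence can be improved.

**Contribution.** We give two implementations and a lower bound, summarized in Table 1. At constant accuracy, for $e^{-\sqrt{\log d}}\le\eta\mathsf L\le(\log d)^{-C}$, they show that the query complexity of the RGO is
$$\exp\big(\Theta_\alpha((\log\log d)^2)\big).$$
The high-accuracy implementation removes the factor $d^{\alpha/(1+\alpha)}$ from the log-concave and Poincaré bounds of [FYC], at a quasi-polylogarithmic price.

| Source | Step size $\eta\mathsf L$ | Queries per call |
|---|---|---|
| [FYC] | $d^{-\alpha/(1+\alpha)}/O(\Lambda)$ | $O(1)$ |
| Theorem 2 | $\Lambda^{-O((\log\log d)^2)}$ | $\Lambda^{O((\log\log d)^2)}$ |
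| Theorem 3 | $(\zeta/\Lambda^{O(1)})^{2/(1+\alpha)}$ | $\exp(O(\log^2\Lambda))$ |
| Theorem 4, $\zeta=1/2$ | any value $\ge e^{-\sqrt{\log d}}$ | $\exp(\Omega((\log\log d)^2))$ |

*Table 1: RGO complexity under (1) at total variation error $\zeta$. Here $\Lambda=\log(16d/\zeta)$.*

**Related works.** Chen, Chewi, Daskalakis and Rakhlin [CCDR] match the dimension dependence of [FYC] using gradients only. To our knowledge, $d^{\alpha/(1+\alpha)}$ is the best published bound under (1).

The two endpoints behave differently. For Lipschitz potentials the RGO is dimension-free [GLL]. For smooth potentials, OpenAI [O] obtained $d^{o(1)}$ queries in the well-conditioned case, and Guo et al. [G+] extended this to isoperimetric targets. Zhou and Suzuki [ZS] proved that smooth targets require $\exp(\Omega(\log^{1/3}d))$ queries. Our upper bounds lie far below that barrier for every $\alpha<1$.

**Comparison with [O] and [ZS].** Our algorithms follow the general plan of [O]: work with noisy conditional quantities, let later steps absorb the Gaussian noise, and use high-order approximation of smoothed flows (see also [CCLZ]). We claim no priority for this plan or for derivative estimates of the kind in Appendix A, although we prove everything we use. Our contribution is a recursion in which errors contract as $r\mapsto r^\alpha$, together with a correction that makes it highly accurate. The correction combines rejection sampling, as in [CCDR], with a subcritical lazy recursion, as in [AJ].

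The architecture of our lower bound is due to [ZS]: layers of Gaussian fields, energy tests, gates, and disjoint clusters of queries. We use different fields and tests, which are compatible with (1) and force $(\log d)^{1/4}$ clusters per layer instead of two.

**Organization.** Section 2 gives background, §3 the RGO, §4 the sampling bounds, and §5 the lower bound. Full proofs are in the appendices.

## 2 Background: the proximal sampler

### 2.1 Convergence given an exact RGO

The sampler alternates $y\sim\mathcal N(x,\eta I)$ and $x\sim\pi_{y,\eta}$. Let $\mu_T$ be the law of $x$ after $T$ steps.

**Theorem 1** ([CCSW]). *If $\nu$ is log-concave, then $\mathrm{KL}(\mu_T\|\nu)\le W_2^2(\mu_0,\nu)/(T\eta)$. If $\mathrm{Var}_\nu u\le C_{\rm PI}^{-1}\mathbb E_\nu|\nabla u|^2$ for all smooth $u$, then $\chi^2(\mu_T\|\nu)\le(1+C_{\rm PI}\eta)^{-2T}\chi^2(\mu_0\|\nu)$.*

### 2.2 Normalization

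A query returns $f(x)$ and $\nabla f(x)$. Constants, including implicit ones, depend only on $\alpha$. For $0<\zeta\le1/2$ set
$$\Lambda=\log(16d/\zeta),\quad k=\lceil C_0\Lambda^3\rceil,\quad h=1/k,\quad J=k^2,\quad D=k\sqrt d,$$
with $C_0$ large. A quantity is *negligible* if it is at most $e^{-c\sqrt k}$. It stays negligible after multiplication by $(d/\zeta)^{O(1)}k^{O(\log^2\Lambda)}$.

Iterate $x\leftarrow y-\eta\nabla f(x)$ from $x=y$. In units of $\sqrt\eta$, successive increments satisfy $r_{n+1}\le(\eta\mathsf L)^{(1+\alpha)/2}r_n^\alpha$. So $O(\log\log(16+\sqrt\eta|\nabla f(y)|))$ queries give a point whose increment is at most one. These queries are excluded from Theorems 2 and 3 and included in §4.

Move the origin to that point, rescale by $\sqrt\eta$, and absorb the affine part of $f$ into the Gaussian. Then $\eta=1$, $|y|\le1$, $f(0)=0$ and $\nabla f(0)=0$.

Finally, multiply $f$ by a smooth radial cutoff that equals one for $|x|\le D$ and zero for $|x|\ge2D$. Since $|f(x)|\le c(1+|x|^2)$ with $c$ small, the target changes by at most $e^{Cd-D^2/8}$ in total variation. We may therefore assume that $g=\nabla f$ satisfies
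$$|g|\le D,\qquad |g(x)-g(x')|\le\omega(|x-x'|),\qquad\omega(r)=\epsilon r^\alpha,$$
where $\epsilon=C(\eta\mathsf L)^{(1+\alpha)/2}$ is small.

## 3 Improved dimension dependence of the RGO

**Theorem 2** (High accuracy). *Assume (1) and let*
$$Q=\Lambda^{C\log^2(2+\log d/\log\Lambda)}.$$
*If $\eta\mathsf L\le1/Q$, then $\pi_{y,\eta}$ can be sampled within total variation $\zeta$ using at most $Q$ queries in expectation.*

**Theorem 3** (Optimal dimension dependence). *Assume (1). If $\eta\mathsf L\le(\zeta/\Lambda^C)^{2/(1+\alpha)}$, then $\pi_{y,\eta}$ can be sampled within total variation $\zeta$ using at most $\exp(C\log^2\Lambda)$ queries.*

### 3.1 Conditional means

For $0<t\le1$ define
$$F_t=-\log\big(e^{-f}*\mathcal N(0,tI)\big),\qquad M_t(y)=\nabla F_t(y)=\mathbb E_{\pi_{y,t}}g.$$

**Lemma 1.** *(a) We have $\sqrt t\,\|\nabla^2F_t\|\le C\epsilon$, $|M_t-g|\le\omega(2D\sqrt t)$, and $\mathrm{TV}(\pi_{y,t},\mathcal N(y,tI))\le D\sqrt t$.*

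*(b) For $0<\beta\le1/4$ there is a potential $w$ with bounded gradient such that, for all $t\le 1$, $\|\nabla^2F^w_t\|\le\beta$ and $|M^w_t-M_t|\le C\epsilon\beta^{-\alpha/(1-\alpha)}$.*

Let $P_t(y,\cdot)\propto\mathcal N(y,htI)\,e^{-F_{(1-h)t}}$. This is a transition kernel of Brownian motion reweighted by $e^{-f}$ at its endpoint. Thus, if $t_j=(1-h)^jt$, $X_0=y$ and $X_{j+1}\sim P_{t_j}(X_j,\cdot)$, a final draw from $\pi_{X_J,t_J}$ has law $\pi_{y,t}$. Note that $t_J\le e^{-k}$.

A *network* at time $t$ with inputs $y,X$ is a family of at most $B=k^{O(1)}$ random points $x_i$, with times $s_i\in[(1-2h)t,t]$, such that
$$x_i=\lambda_iy+(1-\lambda_i)X+\sqrt t\Big(\xi_i+\beta^{-1}\sum_lc_{il}M_{s_l}(x_l)+r_i\Big).\tag{2}$$
Here $\lambda_i\in[0,1]$, $\sum_l|c_{il}|\le B$ and $\|r_i\|_{L^2}\le2^{-k/2}$. Each $\xi_i$ is a fixed linear combination of standard Gaussian seeds.

**Lemma 2.** *Suppose $\sqrt t\,\|\nabla^2F_{t/4}\|\le\beta\le1/4$, and fix $y$.*

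*(a) There is a network with all $\lambda_i=1$ and a point $x_0$ such that $x_0+\sqrt{ht/2}\,G\sim P_t(y,\cdot)$ for an independent standard Gaussian $G$.*

*(b) Let $\tau\ge\beta$ and $X\sim P_t(y,\cdot)$. There are a network with seeds $W,W'$ and a standard Gaussian $\widetilde W$, which is a function of $y,X,W$, such that*
$$M_t(y)+\tau\widetilde W=M_{(1-h)t}(X)+\tau W+\frac\beta\tau\sum_lc_lM_{s_l}(x_l)+r,\tag{3}$$
*with $\sum|c_l|\le B$ and $\|r\|_{L^2}\le2^{-k/2}$.*

*All coefficients and times are explicit and depend only on $k,t,\beta,\tau$. The lemma also holds for the potentials $w$ of Lemma 1(b).*

### 3.2 The algorithm

Network points involve $M$, so we store them symbolically. An *atom* $\mathsf a$ is a symbol with a time $t(\mathsf a)$ and a form $E(\mathsf a)$. A *form* is a formal sum $v+\sum c_i\mathsf a_i$, where $v$ is a known vector. Cyclic references are allowed.

To *build* a network, draw its seeds and create one atom per point. The atom's form is the right side of (2), with $y$ replaced by the input form, each $M_{s_l}(x_l)$ replaced by its atom, and $r_i$ deleted.

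In the analysis, each atom has an *ideal center* $x(\mathsf a)$, the point it represents. Its *value* is $M_{t(\mathsf a)}(x(\mathsf a))$. We write $[E]$ for the resulting value of a form.

A *request* for an atom at noise $\tau$ asks for a Gaussian sample with the atom's value as mean and covariance $\tau^2I$. To *draw* a form at noise $\sigma$, replace every atom by the answer to a fresh request. Then add independent Gaussian *padding* that brings the nominal variance to $\sigma^2$.

**Algorithm 1: Expand$(\mathsf a,\tau,\beta)$.**

1. Set $t_j=(1-h)^jt(\mathsf a)$, $E_0=E(\mathsf a)$ and $\tau'=\tau/\sqrt{2J}$.
2. For $j=0,\dots,J-1$:
   - Build network (a) at time $t_j$ with input $E_j$. Draw the form of $x_0$ at noise $\sqrt{ht_j/2}$, using *inner requests*. Call the result $X_{j+1}$ and set $E_{j+1}=X_{j+1}$.
   - Build network (b) with inputs $E_j,X_{j+1}$, noise $\tau'$ and first seed $W_j$. Let $\Gamma_j$ be the form of the sum in (3), including its prefactor.
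3. Draw $\sum_j\Gamma_j$ at noise $\tau/\sqrt2$, using *outer requests*. Return the result plus $g(X_J)+\tau'\sum_jW_j$.

Our recursions have depth less than $k$, and $\beta$ never increases along them. A form inherits atoms from an earlier form only when $j=0$, and the time then drops by at most the factor $1-2/k$. Hence a form of time $t$ has at most $kB$ atoms, with absolute coefficient sum at most $CkB\sqrt t/\beta$.

We can therefore fix $A=k^{O(1)}\ge J$ such that Expand makes at most $A$ requests, with coefficient sums at most $A\sqrt{ht_j}/(4\beta)$ in step 2 and $A\beta/\tau$ in step 3. The algorithm is well defined if
$$\tau\ge A\beta,\qquad\text{inner noise}\le\beta/A,\qquad\text{outer noise}\le\tau^2/(2A\beta).\tag{4}$$
The padding then has standard deviation at least $\sqrt{ht_j}/2$ in step 2 and $\tau/2$ in step 3.

For an exact chain $(X_j)$, summing (3) gives, up to negligible residuals,
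$$M_t(X_0)+\tau'\sum_j\widetilde W_j=M_{t_J}(X_J)+\tau'\sum_jW_j+\sum_j[\Gamma_j].\tag{5}$$
Each $\widetilde W_j$ is standard Gaussian conditionally on everything before stage $j$, so these vectors are independent. Also $M_{t_J}-g$ is negligible. Thus Expand answers a request at noise $\tau$ if its own requests are answered.

**The RGO.** Run step 2 with $E_0=y$, $t_0=1$ and $\beta=1/4$, omitting networks (b). Return $X_J+\sqrt{t_J}\,G$, projected onto the ball of radius $D$.

**Sketch of proof for Theorems 2 and 3.** An error in an inner answer reaches the output through $g$, which reduces its size from $r$ to about $r^\alpha$. Outer answers carry small coefficients. So the recursion can stop after few levels. For Theorem 3 we decrease $\beta$ with the depth and analyze each level using its own smooth potential $w$. For Theorem 2 we keep $\beta$ fixed and remove the remaining error by a rejection step that rarely needs to recurse. Details are in Appendix B.

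*Remark.* For an $L_1$-smooth potential, the cutoff in §2.2 gives Hölder constant $CL_1\eta D^{1-\alpha}$ for any $\alpha<1$. Theorem 2 therefore also lowers the exponent $1/2$ of [FYC] to any positive number. That dimension dependence is already known [O, G+].

## 4 Improved complexity bounds of proximal sampling

**Proposition 1.** *Assume (1), and let $0<\delta\le1/2$. Put*

1. *$T_0=1+\mathsf L\,W_2^2(\mu_0,\nu)/\delta^2$ if $\nu$ is log-concave;*
2. *$T_0=(1+\mathsf L/C_{\rm PI})\log(2+\chi^2(\mu_0\|\nu)/\delta^2)$ if $\nu$ satisfies the Poincaré inequality.*

*Let $G_0=\mathbb E_{\mu_0}|\nabla f|/\sqrt{\mathsf L}$. The proximal sampler reaches total variation error $\delta$ with an expected number of queries at most*
$$T_0\cdot\big(\log(16dT_0(1+G_0)/\delta)\big)^{C(\log\log16d)^2}.$$

The corresponding bounds in [FYC] are $\tilde O(T_0\,d^{\alpha/(1+\alpha)})$.

*Proof.* Apply Theorem 2 with $\zeta=(\delta/(CdT_0))^2$ and $\eta=1/(Q\mathsf L)$. By Theorem 1, $T=O(QT_0)$ exact steps reach error $\delta/2$. Since $Q\le C'(d/\zeta)^{1/4}$, the inexact steps add at most $T\zeta\le\delta/2$.

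It remains to count the normalization queries. Let $r=\sqrt\eta|\nabla f(y)|$. In normalized units, the next center is within $2r+D+|G|$ of $y$, so the next value of $r$ is at most $2r+D+|G|+1$. By Jensen's inequality, normalization costs $O(\log T+\log\log(16+G_0+D))$ expected queries per step. This is absorbed in the bound. ∎

## 5 A matching lower bound

**Theorem 4.** *Let $d\ge d_0(\alpha)$ and $\eta\mathsf L\ge e^{-\sqrt{\log d}}$. Suppose a randomized algorithm samples $\pi_{0,\eta}$ within total variation $1/2$ for every $f$ satisfying (1) and $\nabla f(0)=0$. Then it makes at least $\exp(c(\log\log d)^2)$ queries in expectation on some such $f$. The hard targets are strongly log-concave, with condition number $1+o(1)$.*

**Sketch of proof.** The potential has $\Theta(\log\log d)$ layers. A layer is visible only at points that pass the tests of all earlier layers, and target samples pass every test. Passing one layer requires visible queries at $(\log d)^{1/4}$ different distance scales. Each of these queries needs its own disjoint cluster of queries for the preceding layer. Details are in Appendix C.

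## 6 Concluding remark

For $0<\alpha<1$, the dimension dependence of the RGO is quasi-polylogarithmic and cannot be polylogarithmic. Some questions remain open.

1. At $\zeta=1/\mathrm{poly}(d)$ our upper bound has $(\log\log d)^3$ in the exponent, while the lower bound has $(\log\log d)^2$.
2. Theorem 4 concerns the RGO. It does not bound every sampler for $e^{-f}$.
3. We treat only total variation and a single Hölder exponent.

## Appendix A: Proofs of technical lemmas

### A.1 Proof of Lemma 1

Fix $\rho>0$, and put $\ell=\omega(\rho)/\rho$ and $\theta=\ell\rho^2/2$. Since $\omega(r)\le\ell(\rho+r)$, the tangent functions $T_x$ of $f$ satisfy $|f-T_x|\le\ell|\cdot-x|^2+\theta$. Define
$$u=\sup_x\{T_x-\ell|\cdot-x|^2\}-\theta,\qquad v=\inf_x\{T_x+\ell|\cdot-x|^2\}+\theta.$$
Then $f-\theta\le u\le f\le v\le f+\theta$.

As in Ilmanen's insertion lemma, let $w+\ell|\cdot|^2$ be the convex envelope of $v+\ell|\cdot|^2$. Since $u+\ell|\cdot|^2$ is convex, $u\le w\le v$. The second differences of $v+\ell|\cdot|^2$ with increment $z$ are at most $4\ell|z|^2$. The envelope inherits this bound, by translating each point of a convex combination by $\pm z$. Hence $\nabla w$ is $2\ell$-Lipschitz. Comparing the Taylor expansions of $f$ and $w$ at distance $\rho$ gives $|g-\nabla w|\le4\omega(\rho)$.

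If $\ell t\le1/4$, then $\pi^w_{y,t}$ is $1/(2t)$-strongly log-concave. Drive the Langevin diffusions of $\pi_{y,t}$ and $\pi^w_{y,t}$ by the same Brownian motion and let time tend to infinity. This gives a coupling with
$$|X-X'|\le8t\,\omega(\rho),\qquad|g(X)-\nabla w(X')|\le8\omega(\rho).$$

Now use $\nabla^2F_t(y)=t^{-1}\mathrm{Cov}(g(X),X)$ and the Poincaré inequality for $X'$. With $\rho=\sqrt t$, the directional standard deviations of $X$ and $g(X)$ are at most $C\sqrt t$ and $C\omega(\sqrt t)$. This proves the first claim of (a). For $w$ itself, the same formula gives $\|\nabla^2F^w_t\|\le4\ell$. Choosing $4\ell=\beta$ proves (b).

Integration by parts gives $\|X-y\|_{L^2}\le\sqrt{td}+tD$, which proves the second claim of (a). The third follows from the Gaussian log-Sobolev inequality and Pinsker's inequality. ∎

### A.2 Spatial derivatives

For the rest of Appendix A, rescale so that $t=1$. This replaces $\beta,\tau$ by $\sqrt t\beta,\sqrt t\tau$ and preserves the form of (2) and (3). Thus $\|\nabla^2F_{1/4}\|\le\beta\le1/4$.

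A *split* of a tensor divides its indices into nonempty sets of inputs and outputs. Let $|T|_*$ be the largest operator norm over all splits.

**Lemma 3.** *For $s\in[1/2,1]$ and $j\ge2$, $|\nabla^jF_s|_*\le\beta16^jj!$.*

*Proof.* Let $\sigma=s-1/4$ and $X\sim\mathcal N(x,\sigma I)e^{-F_{1/4}}$, normalized. This law has Poincaré constant at most one. Put $G=M_{1/4}(X)$ and
$$e_u=\frac{e^{\langle u,X\rangle}}{\mathbb Ee^{\langle u,X\rangle}},\qquad m(u)=\mathbb E[Ge_u]=M_s(x+\sigma u),\qquad h_u=(G-m(u))e_u.$$
We have $\mathbb Ee_u=1$, $\mathbb Eh_u=0$, $\nabla_Xe_u=ue_u$ and $\nabla_Xh_u=h_u\otimes u+e_u\nabla G$. Let $e^{(n)},h^{(n)}$ be the Taylor coefficients in $u$. The Poincaré inequality and induction give, for every constant tensor $S$,
$$\|\langle e^{(n)},S\rangle\|_{L^2}\le|S|,\qquad\|\langle h^{(n)},S\rangle\|_{L^2}\le(n+1)\beta|S|,$$
where $|S|$ is the Hilbert–Schmidt norm. Also
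$$m(u+v)-m(u)=\frac{\mathbb E[h_u(e_v-1)]}{1+\mathbb E[(e_u-1)(e_v-1)]}.$$
View each coefficient as an operator whose inputs are the $v$-indices. Bound the coefficients of the two expectations by Cauchy–Schwarz and expand the geometric series. Operator norms multiply under tensor products, and symmetrization does not increase them. The resulting scalar majorant is
$$\frac{\beta v}{(1-u)(1-u-v)}.$$
Its $(p,q)$ coefficient is at most $\beta4^{p+q}$, as one sees at $u=v=1/4$. For $q\ge1$ the corresponding tensor coefficient is $\sigma^{p+q}\nabla^{p+q+1}F_s/(p!q!)$. Since $\sigma\ge1/4$ and this tensor is symmetric, the lemma follows. ∎

### A.3 A measure-preserving flow

Fix $y$, $s\in[1-h,1]$ and $0\le a\le1/\beta$. For $0\le\rho\le\sqrt{2h}$, evaluate $F$, $M=\nabla F$ and $H=\nabla^2F$ at time $s-\rho^2$ and point $y+\rho Y$. Let $\nu_\rho\propto e^{-V}$ be the law on $(Y,W)\in\mathbb R^{2d}$ with
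$$V=|Y|^2/2+|W|^2/2+F.$$
Its normalizing constant does not depend on $\rho$. Write $\partial_i^*=-\partial_i+\partial_iV$. The operators $\partial^*,\partial_Y^*,\partial_W^*$ apply this to one index of a tensor and sum over that index. Consider the flow
$$(\dot Y,\dot W)=b:=(-M+aHW,\ -a\,\partial_Y^*H).\tag{6}$$
For $a=0$ this is the usual probability flow.

**Lemma 4.** *The flow carries $\nu_0$ to $\nu_\rho$, and along it*
$$\dot M=\partial_Y^*H+\rho aH^2W.\tag{7}$$
*If $\phi$ is $\beta^{-1}\dot M$, $\beta^{-1}HW$ or $\beta^{-2}\rho H^2W$, then $\|d^n\phi/d\rho^n\|_{L^2}\le\sqrt d\,k^{C(n+1)}$ for $n\le k$.*

*Proof.* The field $b$ is smooth with linear growth, so the flow is global. The equation $\partial_tF=(\Delta F-|\nabla F|^2)/2$ gives $-\partial_\rho V=-\partial_Y^*M$. The remaining part of $\partial^*b$ is $a(\partial_Y^*\partial_W^*-\partial_W^*\partial_Y^*)H=0$. So $\nu_\rho$ solves the continuity equation.

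Let $\mathcal D=\partial_\rho+b\cdot\nabla$. Differentiating the equation for $F$ gives, for $j\ge1$,
$$\mathcal D\nabla^jF=\partial_Y^*\nabla^{j+1}F+\rho\sum_{\emptyset\ne I\subsetneq[j]}\nabla^I\nabla F\cdot\nabla^{I^c}\nabla F+\rho a\,\partial_W^*(\nabla^{j+1}F\cdot H).\tag{8}$$
Each dot contracts one index. The case $j=1$ is (7). Integration by parts against transported test functions gives
$$\mathcal D(\partial_i^*S_i)=\partial_i^*(\mathcal DS_i)-\partial_l^*\big((\partial_ib_l)S_i\big).\tag{9}$$
The nonzero blocks of $\nabla b$ are
$$-\rho H+\rho a\,\partial_W^*\nabla^3F,\qquad aH,\qquad-a\big(\rho\,\partial_Y^*\nabla^3F+(I+\rho^2H)H\big).\tag{10}$$

*Basic estimates.* For tensor fields $u$ set $\|u\|_n=\max_{j\le n}K^{-j}\|\nabla^ju\|_{L^2(\nu_\rho)}$, with $K=k^3$. All orders below are $O(k)$. Let $T_j=\beta^{-1}\nabla^jF$ for $j\ge2$. For any split of $T_j$,
$$\|T_ju\|_n\le2\cdot16^jj!\,\|u\|_n,\qquad\|\nabla u\|_n+\|\partial^*u\|_n\le CK\|u\|_{n+1}.\tag{11}$$
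Extra indices of $u$ are left untouched. The first bound follows from Leibniz's rule, Lemma 3 and $\binom nl(16(j+l))^lK^{-l}\le2^{-l}$. The second follows in the same way from
$$\|\partial^*v\|_{L^2}^2\le\|\nabla v\|_{L^2}^2+\mathbb E\langle v,\nabla^2V\,v\rangle.$$

*Terms.* Define *terms* inductively. Start from the $T_j$, from $\rho I$, and from constant matrices of norm at most one, which handle the two blocks. We may contract one index of a term with one index of another. We may also apply $\partial^*$ to a term of order at least three. The *weight* $\mathsf w$ of a term is the product of $2\cdot16^jj!$ for each $T_j$ and $CK$ for each $\partial^*$.

We claim that a term $S$ containing $m$ divergences satisfies
$$\|Su\|_n\le\mathsf w\|u\|_{n+m}\quad\text{for every split.}$$
In a contraction, one factor has a free input and the other has a free output. Orient the contracted index from the former to the latter and compose the two bounds. For a divergence, use $(\partial_i^*S_i)u=\partial_i^*(S_iu)+S_i\partial_iu$ and (11). This proves the claim.

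*Iteration.* By (8)–(10) and $a\beta\le1$, the derivative $\mathcal D$ maps a term of size $O(k)$ to a sum of terms. The size grows by $O(1)$ and the total weight by a factor $k^{O(1)}$. For the sum in (8), this uses
$$\sum_l\tbinom jl(l+1)!\,(j-l+1)!\le(j+1)^3j!.$$
Each listed $\phi$ is $\partial^*S$, where $S$ is a sum of terms of order two. By (9), so is $\mathcal D^n\phi$, with total weight $k^{O(n+1)}$. Apply the claim to the identity matrix, whose Hilbert–Schmidt norm is $\sqrt{2d}$, and then apply (11). ∎

### A.4 Proof of Lemma 2

We use one interpolation fact. Suppose $\|\phi^{(n)}\|_{L^2}\le\Theta k^{Cn}$ for $1\le n\le k$. Divide the interval into panels of length about $k^{-C'}$, and interpolate at $k$ Chebyshev points per panel, including the endpoints. Then $\phi'(0)$ and every integral between nodes are linear combinations of $k^{O(1)}$ node values. The coefficient sums are $k^{O(1)}$ and the $L^2$ errors are at most $\Theta k^{O(1)}2^{-k}$. This follows from Taylor's theorem, the Lebesgue constant bound, and Markov's inequality for polynomials.

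**(a)** Run (6) with $s=1$, $a=0$ and Gaussian seed $Y_0=Z$. The points
$$y+\rho Y_\rho=y+\rho Z-\rho\int_0^\rho M$$
at the interpolation nodes form a network. Add the point $x_0=y+\frac12\sqrt{2h}\,Y_{\sqrt{2h}}$. The Brownian bridge formula shows that $x_0+\sqrt{h/2}\,G\sim P_1(y,\cdot)$.

**(b)** Take $s=1$ and $a=1/\tau$. Run (6) backwards from $\rho=\sqrt h$, starting at $((X-y)/\sqrt h,W)\sim\nu_{\sqrt h}$. Then $\widetilde W:=W_0$ is standard Gaussian. With $x_\rho=y+\rho Y_\rho$, equations (6) and (7) give
$$x_\rho=\Big(1-\frac\rho{\sqrt h}\Big)y+\frac\rho{\sqrt h}X+\rho\int_\rho^{\sqrt h}(M-aHW_r)\,dr,\tag{12}$$
$$W_\rho=W+aM_{1-h}(X)-aM_{1-\rho^2}(x_\rho)-a^2\int_\rho^{\sqrt h}rH^2W_r\,dr.\tag{13}$$
Discretize the integrals using Lemma 4. It remains to express $HW_\rho$ and $H^2W_\rho$ at each node through values of $M$.

Let $v$ be standard Gaussian conditionally on $Y_\rho$. Run (6) with $a=0$, center $x_\rho$, time $s=1-\rho^2$ and initial value $v$, for $0\le r\le\sqrt h$. By (7), the initial derivative of $M$ is $Hv$. So $Hv$ is a combination of values of $M$, with coefficient sum $k^{O(1)}$ and error $\beta\sqrt d\,k^{O(1)}2^{-k}$. The new points have the form $x_\rho+rv+\sum cM$ plus a residual. This applies to $v=W_\rho$.

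For the square, hold $H$ fixed and solve
$$\dot U=\beta^{-1}HU',\qquad\dot U'=-\beta^{-1}HU,\qquad(U_0,U_0')=(W',W_\rho)$$
on $0\le\theta\le1$. This is a rotation, so $U_\theta$ and $U'_\theta$ are conditionally standard Gaussian. Their $n$th derivatives have $L^2$ norm at most $C^n\sqrt d$. The preceding paragraph therefore represents $HU_\theta$ and $HU_\theta'$. Interpolation then gives
$$U_\theta\approx W'+\beta^{-1}\sum cM,\qquad U'_\theta\approx W_\rho+\beta^{-1}\sum cM,$$
$$H^2W_\rho=\beta\,\tfrac d{d\theta}HU_\theta\big|_{\theta=0}\approx\beta\sum cM.$$
The errors are $\sqrt d\,k^{O(1)}2^{-k}$, with an additional factor $\beta^2$ in the last formula.

Substitute these formulas into (12), (13) and the new points. Since $a\beta\le1$, all points satisfy (2). Equation (13) at $\rho=0$, multiplied by $\tau$, is (3). ∎

## Appendix B: Proofs of the upper bounds

### B.1 Proof of Theorem 2

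Use $\beta=1/4$ throughout, as Lemma 1(a) permits. Put
$$\tau_i=Ak^{2^i},\qquad u=2+\log d/\log k,\qquad n_0=\lceil C\log u\rceil.$$

**Step 1: a finite tree.** A call of type $(n,i)$, with $0\le n,i\le n_0$, is Expand at noise $\tau_i$. It answers each inner request by averaging $\lceil(4A\tau_0)^2\rceil$ calls of type $(n+1,0)$. It answers each outer request by a call of type $(n,i+1)$. A call with an index equal to $n_0+1$ is replaced by a *leaf*, which is a request at noise $\tau_0$. Condition (4) holds.

The tree rooted at type $(0,0)$ has depth at most $(n_0+1)^2$ and at most $N=k^{O(n_0^2)}$ nodes. Project every leaf answer onto the ball of radius $2\tau_0D$. This changes an ideal answer with negligible probability.

**Step 2: correctness with ideal leaves.** Define ideal centers by Lemma 2, using the ideal center of the expanded atom as $X_0$ and the actual points $X_j$ for $j\ge1$. Call a history *sound* if all residuals in the networks built by the ancestors are at most $e^{-\sqrt k}$. Every relevant atom then satisfies
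$$|x(\mathsf a)-[E(\mathsf a)]|\le Cke^{-\sqrt k}\sqrt{t(\mathsf a)}.$$

Suppose Expand starts from a sound history and receives ideal answers. A Gaussian shift $v$ at noise $\sigma$ costs at most $|v|/\sigma$ in total variation. So each stage has the kernel $P_{t_j}$ up to negligible error. By Markov's inequality, the new networks preserve soundness except with negligible probability. By (5), the answer is ideal up to negligible error.

Induction from the leaves shows that the whole tree answers its request up to negligible error when its leaves are ideal.

**Step 3: insensitivity to the leaves.** Run the tree twice, with the same seeds and padding but arbitrary projected leaf answers. Since $|g|\le D$ and the outer coefficient sums are at most $1/4$, corresponding answers differ by at most $D_1=3\tau_0D\le k^{O(u)}$.

Let $\Delta_n$ be the largest difference among answers of types $(n',0)$ with $n'\le n$. Put $\Delta_{n_0+1}=D_1$.

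A stage point is a sum of three parts:

- a convex combination of earlier stage points and data common to both runs;
- shared Gaussians;
- inner answers, with coefficient sum at most $A$.

The earlier stage points belong to the same call or to its ancestors, so dependence chains have length at most $kJ$. Stage points in calls with first index at most $n$ therefore differ by at most $kJA\Delta_{n+1}$. A call of type $(n,i)$ has outer coefficient sum at most $k^{-2^i}$. Hence
$$\Delta_n\le2\epsilon(kJA\Delta_{n+1})^\alpha+k^{-2^{n_0}}D_1.$$

Let $\xi=1/(16kN)$. For a large enough constant in $n_0$, the last term is at most $\xi$. The step-size hypothesis gives $2\epsilon kJA\le\xi$. Thus
$$\Delta_n\le\xi(\Delta_{n+1}^\alpha+1).$$
A bound $k^v$ with $v\ge0$ therefore becomes $k^{\max(\alpha v-1,0)}$ at the next level. After $O(\log u)$ levels the bound is one, and so $\Delta_0\le2\xi$.

**Step 4: lazy rejection.** Let $p=1/(16N)$. The following procedure, Exact, answers a request at noise $\tau_0$.

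1. Run the tree with all leaves answered by zero. Write the result as $\hat m+\sigma G$, where $\sigma G$ is the final padding at the root. Note that $\sigma\ge1$.
2. Draw $U$ uniformly from $[0,1+p]$. If $U\le1-p$, return $\hat m+\sigma G$.
3. Otherwise rerun the tree with the same seeds and padding, answering its leaves by Exact. Write the result as $m+\sigma G$ and put
$$\varpi=\exp\big(\langle G,m-\hat m\rangle/\sigma-|m-\hat m|^2/(2\sigma^2)\big).$$
Return $\hat m+\sigma G$ if $U\le\varpi$, and restart otherwise.

Allow at most $\lfloor k/(n_0+2)^2\rfloor-1$ nested levels of Exact, and answer deeper requests by zero. The total recursion depth is then less than $k$.

A trial accepts with probability $\bar\varpi/(1+p)$, where $\bar\varpi$ is $\varpi$ clipped to $[1-p,1+p]$. The vector $m-\hat m$ is independent of $G$ and has norm at most $2\xi$. So $\mathbb E|\varpi-\bar\varpi|$ is negligible. Weighting by $\varpi$ turns the law of $\hat m+\sigma G$ into that of $m+\sigma G$. By Step 2, Exact with ideal leaves has negligible error.

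There are at most two trials in expectation, and each reaches its third step with probability at most $2p$. The expected number of recursive calls is therefore at most $4pN=1/4$. It follows that the expected cost is $O(N)$.

Let $\varepsilon_l$ be the worst error over sound histories with $l$ nested levels remaining. Replacing recursive answers by ideal ones gives $\varepsilon_l\le\varepsilon_{l-1}/4+\text{negligible}$. The error at the top level is thus negligible.

Finally, run the RGO of §3.2, answering its inner requests by averages of Exact. By Lemmas 1(a) and 2(a), its error is at most $\zeta$. Its expected cost is $k^{O(1)}N\le Q$. ∎

### B.2 Proof of Theorem 3

Choose $b>0$ with $\alpha(1+b)^2=1$. Let $s=\lceil2/b\rceil$ and $q=(1+b)^{1/s}$, so that $q-1\le b^2/2$. Let $z_0$ be a sufficiently large fixed power of $k$, and set
$$z_n=z_0^{q^n},\quad\tau_n=z_n^{-b},\quad\beta_n=A\tau_{n+s},\quad\kappa=\frac\zeta{8JAz_0},\quad e_n=\kappa z_n.$$
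Put $r_0=\kappa$ and $r_{n+1}=r_n+A^3\kappa z_n^{1/\alpha}$.

A level-$n$ request has noise $\tau_n$. If $e_n\ge D$, answer it by $\tau_nG$. Otherwise run Expand$(\mathsf a,\tau_n,\beta_n)$, with inner requests at level $n+s$ and outer requests at level $n+1$. The recursion has depth $O(\log\Lambda)$, so it makes $\exp(O(\log^2\Lambda))$ queries.

Let $w_n$ be the potential of Lemma 1(b) for $\beta_n$, and let $R_n=\sup|M^{w_n}-M|$. Since $\alpha b(1+b)\le1-\alpha$, we have $R_n\le C\epsilon z_n$. The step-size hypothesis gives $\epsilon\le\kappa/(CkA^3)$. Also $A\beta_n/\tau_n=A^2z_n^{-b^2}$. Thus (4) holds, and for the nonterminal levels
$$R_n\le\frac{e_n}8,\qquad\frac{e_{n+s}}{\beta_n}\le\kappa z_n^{1/\alpha},\qquad\frac{A\beta_n}{\tau_n}e_{n+1}\le\frac{e_n}8,\qquad\omega(r_{n+1})\le\frac{e_n}4.\tag{14}$$

**Claim.** Suppose the requested atom, and every atom reachable through its form, satisfies $\|x(\mathsf a)-[E(\mathsf a)]\|_{L^2}\le r_n$. Then the level-$n$ answer is
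$$M_{t(\mathsf a)}(x(\mathsf a))+\tau_nG+\Delta,\qquad\|\Delta\|_{L^2}\le e_n.$$
Here $G$ is standard Gaussian and independent of everything generated before the request, including the ideal centers.

We use downward induction. The terminal case follows from $|M|\le D$.

Otherwise, construct ideal stage points $X_j^*$, starting from $X_0^*=x(\mathsf a)$. At stage $j$, take the ideal centers from Lemma 2(a) for $w_n$, with input $X_j^*$ and the actual seed. Let $X_{j+1}^*$ be its point $x_0$ plus the Gaussian part of the actual draw. That part consists of the padding and the Gaussians supplied by the induction hypothesis. So $(X_j^*)$ is an exact chain for $w_n$. Define the ideal centers of network (b) from $X_j^*$ and $X_{j+1}^*$.

By (2) and (14),
$$\|X_{j+1}-X^*_{j+1}\|_{L^2}\le\|[E_j]-X_j^*\|_{L^2}+\frac A{\beta_n}(e_{n+s}+R_n)+\text{negligible},$$
and the increment is at most $3A\kappa z_n^{1/\alpha}$. Proceeding stage by stage, all stage errors and all residuals of new atoms are at most $r_{n+1}$. This justifies each use of the induction hypothesis.

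Apply (5) for $w_n$. The vectors $\widetilde W_j$ and the Gaussian part of the final draw combine to form $\tau_nG$. By Jensen's inequality and (14), the remaining error is at most
$$\omega(r_{n+1})+2R_n+\frac{A\beta_n}{\tau_n}(e_{n+1}+R_n)+\text{negligible}\le e_n.$$
This proves the claim.

Run the RGO of §3.2 with level-zero inner requests. Condition on the current stage point and use the networks of $f$ itself. The next draw has $L^2$ error at most $A\sqrt{ht_j}\,e_0$, apart from a negligible multiple of $\sqrt{t_j}$. Its independent padding has standard deviation at least $\sqrt{ht_j}/2$. The total variation error over all stages is therefore at most $2JAe_0+\text{negligible}\le\zeta$. ∎

## Appendix C: Proof of the lower bound

Rescale so that $\eta=1$. Notation in this appendix is independent of the preceding sections. Let $\gamma=\mathcal N(0,I)$, and put
$$\lambda=\log d,\quad p=4/\alpha,\quad n=\Big\lfloor\frac{\log\lambda}{3\log2p}\Big\rfloor,\quad K=\lfloor\lambda^{1/4}\rfloor,\quad m=\lceil\lambda^2\rceil,\quad\Gamma=e^{\lambda^{1/4}}.$$
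Define amplitudes $b_j=d^{(2p)^{-j}/2}$ for $0\le j\le n$, and radii $r_l=\sqrt d\,\Gamma^{-4(nK+1-l)}$ for $1\le l\le nK$. Layer $j$ uses the indices $I_j=\{(j-1)K+1,\dots,jK\}$.

We have $b_{j-1}=b_j^{2p}$ and $\log b_n\ge\lambda^{2/3}/2$. The quantities $n,K,m,\sqrt d/r_1$ are all $b_n^{o(1)}$. We show that $Q=K^n-2=\exp(\Theta((\log\log d)^2))$ queries do not suffice.

### C.1 The hard potential

Let $\xi_{l,i}$, for $1\le i\le m$, be independent centered Gaussian fields with covariance $\exp(-i^2|x-x'|^2/r_l^2)$. Set $a_i=2(-1)^{i+1}\binom{2m}{m+i}/\binom{2m}m$. Define
$$\Phi_j=b_j\sum_{l\in I_j}\sum_i\xi_{l,i},\qquad\Psi_l=b_j^{-1}\sum_ia_i\xi_{l,i}\quad(l\in I_j).$$
Then $V_j:=\mathrm{Var}\,\Phi_j(x)=Kmb_j^2$ and $\mathrm{Var}\,\Psi_l(x)\le4m/b_j^2$. Moreover,
$$\mathrm{Cov}(\Psi_l(x),\Phi_j(x'))=\psi(|x-x'|^2/r_l^2),\qquad\psi(u)=\sum_ia_ie^{-i^2u}.$$

The classical identity $\sum_{i=-m}^m(-1)^i\binom{2m}{m+i}i^{2q}=0$, valid for $0\le q<m$, shows that $\psi-1$ vanishes to order $m$ at zero. Also $|\psi^{(m)}|\le2m^{2m+1}$ on $[0,\infty)$. Consequently, up to errors $e^{-m}$ in the value and the first two derivatives,
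$$\psi=1\ \text{ for }u\le9/\Gamma^2,\qquad\psi=0\ \text{ for }u\ge\Gamma^2/4.\tag{15}$$

Dudley's entropy bound and Gaussian concentration give, with probability $1-o(1)$,
$$\sup_{|x|\le4\sqrt d}\|\nabla^q\xi_{l,i}(x)\|\le d^{(1-q)/2}b_n^{o(1)}\qquad(0\le q\le3).\tag{16}$$

We next mask the fields, so that exact queries cannot exploit the small errors in (15). Take $d+1$ cubic grids of side $\varrho=d^{-C}$, shifted diagonally by multiples of $\varrho/(d+1)$. In at least one grid, any given point is at distance at least $\varrho/(2d+2)$ from all faces. Hence there is a smooth partition of unity subordinate to the cubes, with multiplicity at most $d+1$ and derivatives of order $q\le2$ bounded by $(d^{O(1)}/\varrho)^q$.

For each field $\Phi_j$ or $\Psi_l$ and each cube, take the second-order Taylor polynomial at the cube's center. Add independent $\mathcal N(0,\sigma^2)$ noise to its coefficients, where $\sigma=d^{-C'}$. Glue these *noisy jets* with the partition of unity, obtaining $\tilde\Phi_j$ and $\tilde\Psi_l$.

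Choose $C$ and then $C'$ large. With probability $1-o(1)$, (16) holds and the masked fields are within $d^{-10}$ of the originals in $C^2$ on $|x|\le3\sqrt d$. We call this event *regular*, and include in it that all noisy jets on this ball have size $d^{O(1)}$.

Choose fixed smooth functions as follows:

- $\phi$ takes values in $[0,1]$, equals one on $(-\infty,-2/3]$, and equals zero on $[-1/3,\infty)$.
- $\kappa$ is odd and nondecreasing, is the identity on $[-1,1]$, has bounded derivatives, and satisfies $|\kappa(u)|\le\min(2,|u|)$.
- $\chi_0$ is a $[0,1]$-valued function of $|x|^2/d$ that equals one on $[1/2,4]$ and is supported in $[1/4,8]$.

Set
$$\chi_j=\prod_{l\in I_j}\phi(\tilde\Psi_l),\qquad f=\sum_{j=1}^n\chi_0\cdots\chi_{j-1}\,b_j^p\,\kappa(\tilde\Phi_j/b_j^p).$$

On the regular event, the first two derivatives of $\chi_0\cdots\chi_{j-1}$ are at most $b_j^{-2p+o(1)}$. By (16), the $j$th summand has gradient at most $b_j^{1+o(1)}$ and Hessian at most $b_j^{2-p+o(1)}$. Its gradient therefore has Hölder constant at most
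$$b_j^{(1-\alpha)+(2-p)\alpha+o(1)}\le b_j^{-2+o(1)}.$$
Summing, $f$ satisfies (1) with constant $1/b_n\le e^{-\sqrt\lambda}$, as required. Also $\|\nabla^2f\|=o(1)$ and $\nabla f(0)=0$.

### C.2 Target samples pass all tests

Say that $x$ *passes layer $j$* if $|\Phi_j(x)|\le b_j^p/2$ and $\Psi_l(x)\le-3/4$ for every $l\in I_j$. Let $S$ be the set of points with $d/2\le|x|^2\le4d$ that pass every layer. Put $\Phi=\sum\Phi_j$ and $V=\sum V_j\le d^{1/4}$. On the regular event, $f=\Phi+o(1)$ on $S$.

The variable $Z=\int e^{-\Phi-V/2}d\gamma$ has mean one. Two independent Gaussian points are within distance $\sqrt d$ with probability $e^{-cd}$, so
$$\mathbb EZ^2\le\exp(Ve^{-\Gamma^8})+e^{V-cd}=1+o(1).$$
Thus $Z\to1$ in probability.

Fix $x$ and tilt the fields by $e^{-\Phi_j(x)-V_j/2}$. Then $\Phi_j(x)$ has mean $-V_j$, and each $\Psi_l(x)$ with $l\in I_j$ has mean $-1$. Under this tilt, $x$ fails layer $j$ with probability at most $e^{-b_j}$. It follows that $\int_Se^{-f-V/2}d\gamma\to1$ in probability.

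Suppose $x$ lies in the shell and first fails at layer $j$. On the regular event,
$$f(x)\ge\sum_{i<j}\Phi_i(x)+\min(\Phi_j(x),0)-4\sqrt{b_j}.$$
The expected contribution of such points to $\int e^{-f-V/2}d\gamma$ is at most $e^{4\sqrt{b_j}}(e^{-b_j}+e^{-V_j/2})$. These bounds sum to $o(1)$. Outside the shell, $|f|\le3d^{1/4}$ and the Gaussian mass is $e^{-cd}$. Therefore
$$\pi_{0,1}(S)\to1\quad\text{in probability.}\tag{17}$$

### C.3 Few queries fail a test

Fix the seed of a $Q$-query algorithm and treat its output as one more query. A query $x_t$ is *0-open* if $|x_t|\le3\sqrt d$. It is *$j$-open* if it is $(j-1)$-open and one of the following holds:

- **(i)** For each $l\in I_j$, some earlier $(j-1)$-open query is at a distance in $[r_l/\Gamma,r_l\Gamma]$ from $x_t$.
- **(ii)** Some earlier $j$-open query is within distance $r_{jK}\Gamma$ of $x_t$.

We simulate the oracle as follows. At a $(j-1)$-open query, reveal the noisy jets of $\Phi_j$ for the cubes containing it. At a $j$-open query, also reveal those of every $\Psi_l$ with $l\in I_j$. If a query is $(j-1)$-open but not $j$-open, answer as though $\chi_j$ vanished nearby. If it is not 0-open, answer zero. The revealed data determine all answers. They are adaptively chosen linear observations of Gaussian fields, with independent noise.

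**Claim.** With probability $1-o(1)$, each query $x_t$ that is $(j-1)$-open but not $j$-open has $|\Psi_l(x_t)|\le1/4$ for some $l\in I_j$.

Choose $l$ for which (i) fails. Let $x_s$, with $s\le t$, be the first $(j-1)$-open query at distance less than $r_l/\Gamma$ from $x_t$. Every $(j-1)$-open query before time $s$ is farther than $r_l\Gamma$ from $x_t$. Since (ii) fails, so is every $j$-open query before time $t$.

By (15) and the decay of the Gaussian kernels, the following prior covariances are at most $e^{-\lambda^2/2}$:

- between $\Psi_l(x_s)$ and each datum revealed before time $s$;
- between $\Psi_l(x_t)-\Psi_l(x_s)$ and each datum revealed before time $t$.

In the second case, the two constant covariances with nearby values of $\Phi_j$ cancel.

Each of these two functionals is selected using only the corresponding earlier data. Given those data $Y$, it is Gaussian with standard deviation at most $4\sqrt m/b_j$ and mean $c^\top\Sigma^{-1}Y$. Here $c$ is the vector of covariances above and $\Sigma\succeq\sigma^2I$. There are $d^{O(1)}$ data, and $|Y|\le d^{O(1)}$ on the regular event. The mean is therefore $o(1)$. Apart from the irregular event, each functional exceeds $1/8$ in absolute value with probability at most $e^{-b_n}$. A union bound over $s,t,l$ proves the claim.

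When the claim and the regular event hold, each gate declared closed does vanish near its query. The simulation then agrees with the true oracle. Moreover, an output that is not $n$-open lies outside $S$.

It remains to count. Put $R_0=0$ and $R_j=3Q\Gamma r_{jK}$. We show by induction that a $j$-open query has at least $K^j$ queries within distance $R_j$. The case $j=0$ is immediate.

For $j\ge1$, follow (ii) backwards at most $Q$ times, until reaching a query that satisfies (i). This gives $K$ queries that are $(j-1)$-open and lie in distinct annuli. Their pairwise distances are at least $r_{(j-1)K+2}/(2\Gamma)$, which exceeds $2R_{j-1}$ because $Q\le\Gamma$. Their inductive clusters are therefore disjoint. All of them lie within $(Q+1)\Gamma r_{jK}+R_{j-1}\le R_j$ of the original query. This completes the induction.

Since $Q+1<K^n$, the output is not $n$-open. It therefore lies in $S$ with probability $o(1)$.

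Finally, suppose an algorithm has error at most $1/2$ and makes at most $Q/4$ queries in expectation. Stop it after $Q$ queries. By (17) and Markov's inequality, its output lies in $S$ with probability at least $1/4-o(1)$. This is a contradiction. ∎
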